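\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathfrak b}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bz}{{\boldsymbol z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

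\title[Bethe algebra and interpolation of invariants]
{The Bethe algebra of a simply laced Lie algebra and interpolation of tensor invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oper without monodromy on the projective line determines a flag at each of its singular points. For every simply laced simple Lie algebra and every position of the points, we prove that evaluation at these flags is an isomorphism from the space of tensor invariants onto the Bethe algebra of the Gaudin model.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=V_{\la_1}\otimes\dots\otimes V_{\la_n}$ be a tensor product of irreducible finite-dimensional modules over a simple Lie algebra $\g$. An element $K\in\g$ and distinct numbers $z_1,\dots,z_n\in\C$ define a commutative algebra $\B^K$ of operators on $V$, the Bethe algebra \cite{FFRe}, \cite{FFT}. The algebra $\B^0$ preserves the subspace of invariants $V^\g$. Let $\B$ be its image in $\End(V^\g)$.

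The algebra $\B$ is the algebra of functions on a finite scheme. For $\g=\mathfrak{sl}_N$ this scheme is an intersection of Schubert varieties \cite{MTV1}. In general it parametrizes the opers without monodromy for the Langlands dual Lie algebra, with prescribed singularities at $z_1,\dots,z_n$ \cite{R1}. The $\B$-module $V^\g$ has a cyclic vector, so the number of opers, counted with multiplicities, is $m=\dim V^\g$.

Tensor invariants are themselves functions. The dual space $I=(V^*)^\g$ consists of the invariant sections of a line bundle on a product of flag varieties $(G/B)^n$. If $\g$ is simply laced, it is its own Langlands dual. An oper is then a curve $F:\PP^1\to G/B$, defined up to translation, and it gives a point $(F(z_1),\dots,F(z_n))$ of the same product. For $\mathfrak{sl}_2$, the curve is a rational function with critical points $z_i$, and the point is the collection of its critical values. Thus we have $m$ sections and $m$ points.

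Our goal is to show that the resulting interpolation problem always has a unique solution. We define an evaluation map
\[
\ev\ :\ I\ \to\ \B
\]
and prove that {\it it is an isomorphism for every $\g$ of type $A$, $D$, $E$, all dominant integral weights $\la_i$ and all distinct complex $z_i$}, see Theorem \ref{main}. The scheme of opers is allowed to be nonreduced. The determinant of the map, suitably normalized, is a nonzero constant times an explicit product of powers of the differences $z_i-z_j$.

For real $z_i$ the scheme is reduced. Then every oper gives a decomposable tensor $x_1\otimes\dots\otimes x_n$, with $x_i$ in the orbit of the highest weight line, and the projections of these tensors form a basis of $V^\g$, see Corollary \ref{basis}. For a Lie algebra which is not simply laced the analogous projections are linearly independent, but need not span, see Corollary \ref{fold}.

The proof uses the Bethe algebra of a principal nilpotent element. It provides a cyclic vector of $V^\g$ whose order at a collision of two points can be found exactly. With this vector the determinant factorizes under fusion of representations, and the theorem reduces to three points with one weight minuscule or, in type $E_8$, adjoint.

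\medskip
Section \ref{sec eq} contains local facts about opers. The Bethe algebra and the cyclic vector are treated in Section \ref{sec Bethe}, and the evaluation map is defined in Section \ref{sec ev}. Section \ref{sec coll} is devoted to collisions and Section \ref{sec three} to the three-point problems. The main results are deduced in Section \ref{sec iso}.

\medskip
The closest earlier result is due to Belkale \cite{B}, and was extended to quivers in \cite{DSW}. He showed that the solutions of a general Schubert problem in a Grassmannian, with their induced flags, are interpolation points for invariants of $SL_N$. For reduced schemes in type $A$, Theorem \ref{main} is essentially his theorem applied to osculating flags. His proof uses the quotient spaces, and hence a second general linear group. We know of no earlier statement of this kind in types $D$ and $E$. The cyclic vector comes from the deformed isotypical components, introduced for $\mathfrak{gl}_2$ by Mukhin, Tarasov and Varchenko \cite{MTV2} and used for all $\g$ by Rybnikov \cite{R1}. Limits of Bethe algebras at collisions are studied in \cite{R2}, \cite{HKRW}. Finding a determinant from its orders along diagonals is a familiar device in the theory of hypergeometric integrals, cf.\ \cite{V}.

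\section{Opers without monodromy}\label{sec eq}

\subsection{Lie algebra $\g$}
Let $\g$ be a simply laced simple complex Lie algebra of rank $r$, and $G$ the simply connected group. Let $B,B_-$ be opposite Borel subgroups, with Lie algebras $\bb,\bb_-$ and unipotent radicals $N,N_-$. Set $\h=\bb\cap\bb_-$. We identify $\h$ with $\h^*$ by the invariant form for which $(\al,\al)=2$ for all roots. We write $\al_j$ for the simple roots, $\theta$ for the highest root, $\rho$ for the half sum of positive roots, and $w_0$ for the longest element of the Weyl group $W$. For $\xi\in\h$, set $u^\xi=\exp(\xi\log u)$.

The module $V_\la$ has a fixed highest weight vector $v_\la$. Its dual is $V_{\la^*}$, where $\la^*=-w_0\la$, and $v_\la^*\in V_\la^*$ is the lowest weight vector dual to $v_\la$. Every module is graded by the eigenvalues of $\rho$, which we call {\it degrees}.

Let $p=f_1+\dots+f_r$ be the sum of the lowering Chevalley generators. Let $P_1,\dots,P_r$ be basic invariant polynomials on $\g$, of degrees $d_1\le\dots\le d_r$. We use the following facts from \cite{K1}, \cite{K2}.
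\begin{enumerate}
\item[(K1)] Two elements of $p+\bb$ with the same values of all $P_j$ are $N$-conjugate. For $\xi\in\h$ we have $P_j(p+\xi)=P_j(\xi)$. The same statements hold in Levi subalgebras.
\item[(K2)] If $\xi\in\h$ is regular, then $p+\xi$ is $N_-$-conjugate to $\xi$, and the gradients $\nabla P_j(\xi)$ form a basis of $\h$.
\item[(K3)] If $e$ is a highest root vector, then $p+e$ is regular semisimple, and $P_j(p+e)=0$ exactly for $j<r$.
\end{enumerate}

\begin{lem}\label{limit}
Let $-\xi$ be strictly dominant and $\Ad(\gm_0)^{-1}\xi\in p+\bb$. Then $\gm_0\in wN_-B$ for every $w\in W$. If $\gm(u)\to\gm_0$ as $u\to0$, then $u^\xi\gm(u)B\to B$. If $\gm(u)\to\gm_0$ as $u\to\infty$, then $u^\xi\gm(u)B\to w_0B$.
\end{lem}
\begin{proof}
By (K1) and (K2), $\Ad(\gm_0)^{-1}\xi$ is obtained from $w^{-1}\xi$ by an element of $NN_-$. The centralizer of $\xi$ is the maximal torus, so $\gm_0\in wN_-B$. The cases $w=1$ and $w=w_0$ give the two limits.
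\end{proof}

\subsection{Equations on an annulus}
We say that an equation on a $G$-valued function has {\it no monodromy} if its monodromy is central.

\begin{lem}\label{annulus}
Let $M(u,q)$ be a holomorphic $\g$-valued function near $(0,0)$, with $M(0,0)=\Ad(\gm_0)^{-1}\xi$ for an integral weight $\xi$. Assume that for all small $\ep\ne0$ the equation $uZ'=ZM(u,\ep/u)$ has no monodromy. Then there is a holomorphic $G$-valued function $\gm(u,q)$ with $\gm(0,0)=\gm_0$ such that
\[
Z=u^\xi\,\gm(u,\ep/u)
\]
is a solution for all small $\ep$, including $\ep=0$. If $M$ takes values in $\bb_-$ and $\gm_0\in B_-$, then $\gm$ can be chosen with values in $B_-$.
\end{lem}
\begin{proof}
We may assume that $\gm_0=1$ and work in the adjoint group. Define $\Phi_\phi(u,q)$ by
\[
\partial_\phi\Phi_\phi=i\,\Phi_\phi\,M(e^{i\phi}u,e^{-i\phi}q),\qquad \Phi_0=1 .
\]
We have $\Phi_{2\pi}=1$ for $uq\ne0$, and hence everywhere. Therefore
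\[
(u,q,g)\ \mapsto\ (e^{i\phi}u,\ e^{-i\phi}q,\ e^{-i\phi\xi}g\,\Phi_\phi(u,q))
\]
is an action of the circle by holomorphic maps, fixing $(0,0,1)$. It is linear in suitable local coordinates. An invariant complement to the tangent space of the fiber $u=q=0$ thus gives an invariant submanifold, which is the graph of a function $\gm$. Invariance means that $u^\xi\gm(u,\ep/u)$ satisfies the equation along circles, and so everywhere. The same argument applies to the group $B_-$.
\end{proof}

We will also use the lemma for $M$ independent of $q$.

\subsection{Opers and their flags}
In a local coordinate $u$, an {\it oper} is an equation $Y'=YA(u)$ with $A(u)\in p+\bb$, up to multiplication of $Y$ on the right by $N$-valued functions. A change of coordinate $u=u(t)$ replaces $Y$ by $Y(du/dt)^{-\rho}$. Every oper has a unique representative
\[
A(u)=p+\sum_{j=1}^r a_j(u)\,p_j ,
\]
where $p_j\in\bb$ are fixed elements of degrees $d_j-1$, see \cite[Section 2]{R1}. The function $Z=Yu^{-\rho}$ satisfies
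\begin{equation}\label{M}
uZ'=ZM(u),\qquad M(u)=p-\rho+\sum_j u^{d_j}a_j(u)\,p_j .
\end{equation}

For a dominant integral weight $\la$, the oper has {\it type $\la$} at $u=0$ if $M$ is holomorphic there, $M(0)$ is conjugate to $-\la-\rho$, and there is no local monodromy. Type $0$ means that there is no singularity. The oper has type $\mu^*$ at $u=\infty$ if the same function $M$ is holomorphic there, $M(\infty)$ is conjugate to $-\mu-\rho$, and there is no local monodromy.

The curve $F(u)=Y(u)B$ in $G/B$ is independent of the coordinate and is defined up to translation by $G$.

\begin{lem}\label{local}
Let an oper have type $\la$ at $u=0$. For every dominant integral $\nu$, the function $u^{(\nu,\la)}Y(u)v_\nu$ is holomorphic and nonzero at $0$. Its value at $0$ lies on the line $F(0)\cdot\C v_\nu$.
\end{lem}
\begin{proof}
By Lemma \ref{annulus}, $Y=g\,u^{-\la-\rho}\gm(u)u^\rho$ with $g\in G$. So the function equals $g\,u^{(\nu,\la+\rho)}u^{-\la-\rho}\gm(u)v_\nu$. By Lemma \ref{limit}, $\gm(0)\in N_-B$ and $F(0)=gB$. The claim follows.
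\end{proof}

\section{Bethe algebra}\label{sec Bethe}

\subsection{Definition}
Let $\bl=(\la_1,\dots,\la_n)$ be dominant integral weights and $\bz=(z_1,\dots,z_n)$ distinct complex numbers. Set
\[
V=\bigotimes_i V_{\la_i},\qquad v_+=\bigotimes_i v_{\la_i},\qquad \Lambda=\sum_i\la_i .
\]
Let $S_1,\dots,S_r\in U(t^{-1}\g[t^{-1}])$ be the Feigin--Frenkel generators, chosen as in \cite[Section 2]{R1}. They are $\g$-invariant, and $S_j$ is homogeneous of degree $d_j$ in $t^{-1}$. The element $S_1$ is a nonzero multiple of $\sum_a(x_at^{-1})^2$, where $x_a$ is an orthonormal basis of $\g$. Let $S^K_j(u)\in\End(V)$ be the image of $S_j$ under
\begin{equation}\label{subst}
xt^{-k}\ \mapsto\ \delta_{k1}(K,x)+\sum_{i=1}^n\frac{x^{(i)}}{(u-z_i)^k}\ .
\end{equation}
These operators commute and generate the {\it Bethe algebra} $\B^K$. The algebra $\B^0$ commutes with $\g$. In $S_j^{\eta p}(u)$, the coefficient of $\eta^k$ lowers degrees by $k$.

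Let $\Sing V[\mu]$ be the space of singular vectors of weight $\mu$.

\begin{thm}[{\cite[Section 3]{R1}}]\label{Ryb}
The image of $\B^0$ in $\End(\Sing V[\mu])$ is the algebra of functions on the scheme of opers on $\PP^1$ of type $\la_i$ at $z_i$ and type $\mu^*$ at $\infty$, with no other singularities. The operator $S^0_j(u)$ corresponds to $a_j(u)$. For real $\bz$, and for generic $\bz$, the algebra $\B^0$ is diagonalizable with simple spectrum on $\Sing V$.
\end{thm}

The cited theorem treats all $\mu$ together. The summands are separated by the coefficients of $u^{-d_j}$ in $S^0_j(u)$ at infinity, which generate the center of the diagonal $U(\g)$.

We denote by $\B$ the image of $\B^0$ in $\End(V^\g)$, and put $m=\dim V^\g$. When $m>0$, the weight $\Lambda$ lies in the root lattice.

\subsection{The algebra $\B^p$}

\begin{lem}[cf.\ \cite{FFR}]\label{FFR}
For $\eta\ne0$, the vector $v_+$ generates the $\B^{\eta p}$-module $V$.
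\end{lem}
\begin{proof}
Conjugating by $\eta^\rho$, we may take $\eta=1$. For $n=1$ the statement is \cite[Theorem B and Corollary 2]{FFR}. In general, consider the coefficient of $(u-z_i)^{-k}$ in $S^p_j(u)$, $1\le k\le d_j$. By \eqref{subst}, it is the corresponding one-point operator acting in the $i$-th factor, which has degree $k-d_j$, plus terms of higher degree. Descending induction on the degree completes the proof.
\end{proof}

\subsection{Deformed isotypical component and the cyclic vector}
Assume that $m>0$. Let $C$ be the diagonal Casimir operator, acting on $V_\mu\subset V$ by $c_\mu=(\mu,\mu+2\rho)$. Let $D=\sum_i z_ip^{(i)}$. The operator $C+2D$ is proportional to the coefficient of $u^{-2}$ in $S_1^p(u)$ at infinity, so it lies in $\B^p$. Since $D$ lowers degrees, $C+2D$ has the same eigenvalues as $C$.

Let $\Pi\in\B^p$ be the spectral projector of $C+2D$ for the eigenvalue $0$, and $\Pi_0$ the invariant projector onto $V^\g$. The image of $\Pi$ is the deformed isotypical component of the trivial module. The operator $C$ is invertible in positive degrees, so we can define
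\begin{equation}\label{Psi}
\Psi=\Pi_0\,(-2DC^{-1})^{(\Lambda,\rho)}\,v_+\ \in\ V^\g .
\end{equation}
It is a homogeneous polynomial in $\bz$ of degree $(\Lambda,\rho)$.

\begin{lem}\label{cyclic}
The vector $\Pi v_+$ equals $\Psi$ plus terms of negative degree. The map $\B\to V^\g$, $b\mapsto b\Psi$, is bijective.
\end{lem}
\begin{proof}
The projector $\Pi$ is the residue at $\zeta=0$ of
\[
\sum_{k\ge0}(\zeta-C)^{-1}\bigl(2D(\zeta-C)^{-1}\bigr)^k .
\]
This gives the first statement. It also shows that $\Pi v$ equals $v$ plus terms of negative degree for $v\in V^\g$. By Lemma \ref{FFR}, $\Pi v$ is obtained from $\Pi v_+$ by a polynomial in the operators $S^p_j(u)$. Taking components of degree zero, we see that the same polynomial in the $S^0_j(u)$ sends $\Psi$ to $v$. So the map is surjective. It is injective because $\B$ is commutative and acts faithfully.
\end{proof}

\section{Evaluation map}\label{sec ev}

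\subsection{Definition}
Assume that $n\ge2$ and $m>0$. Let $Y(u)$ be a solution, with values in $G(\B)$, of the universal equation
\[
Y'=Y\Bigl(p+\sum_jS^0_j(u)\,p_j\Bigr).
\]
For a dominant integral weight $\nu$, set
\begin{equation}\label{y}
y_\nu(u)=\prod_{k=1}^n(u-z_k)^{(\nu,\la_k)}\;Y(u)v_\nu\ \in\ V_\nu\otimes\B .
\end{equation}

\begin{lem}\label{entire}
The function $y_\nu(u)$ is entire.
\end{lem}
\begin{proof}
For generic $\bz$ this follows from Theorem \ref{Ryb} and Lemma \ref{local}. Normalize $Y$ to be $1$ at a fixed point and regard $y_\nu$ as a function with values in $V_\nu\otimes\End(V^\g)$. Away from the points $z_k$ it depends holomorphically on $\bz$. Single-valuedness and vanishing of the principal parts therefore extend to all $\bz$.
\end{proof}

Let $I=(V^*)^\g$. Define
\[
x=y_{\la_1}(z_1)\otimes\dots\otimes y_{\la_n}(z_n)\in V\otimes\B,\qquad
\ev:I\to\B,\quad s\mapsto s(x).
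\]
The map $\ev$ does not depend on the choice of $Y$, since $s$ is invariant. It does not depend on the branches of $\log(u-z_k)$, since $(\Lambda,\la_k)$ is an integer. By the Cauchy formula, $\ev(s)\in\End(V^\g)$ is holomorphic in $\bz$.

\subsection{The determinant}
Fix a basis $s_1,\dots,s_m$ of $I$ and set
\[
\Delta(\bz)=\det\bigl(s_b(\ev(s_a)\Psi)\bigr)_{a,b=1}^m .
\]
By Lemma \ref{cyclic}, $\ev$ is an isomorphism exactly when $\Delta(\bz)\ne0$.

Let $\Omega_{ij}=\sum_a x_a^{(i)}x_a^{(j)}$, and define
\begin{equation}\label{k}
k_{ij}=2m\,(\la_i,\la_j)-2\tr\bigl(\Omega_{ij}|_{V^\g}\bigr).
\end{equation}
On a submodule $V_\mu\subset V_{\la_i}\otimes V_{\la_j}$, the operator $2(\la_i,\la_j)-2\Omega_{ij}$ equals $c_{\la_i+\la_j}-c_\mu$. Hence $k_{ij}$ is a nonnegative integer.

\begin{lem}\label{degree}
The function $\Delta$ is homogeneous of degree $\sum_{i<j}k_{ij}$.
\end{lem}
\begin{proof}
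If $Y(u)$ is a solution for $\bz$, then $Y(u/a)a^\rho$ is a solution for $a\bz$. So $\ev(s)$ has degree $(\Lambda,\Lambda+\rho)$, and $\Delta$ has degree $mc_\Lambda$. On $V^\g$ we have $-2\sum_{i<j}\Omega_{ij}=\sum_ic_{\la_i}$, which gives $\sum_{i<j}k_{ij}=mc_\Lambda$.
\end{proof}

Suppose that $\B$ has simple spectrum. For an oper $\si$, let $x_\si\in V$ be the value of $x$ at $\si$, and $\Psi_\si$ the component of $\Psi$ in the corresponding eigenline. Then
\begin{equation}\label{split}
\Delta=\det\bigl(s_a(x_\si)\bigr)\cdot\det\bigl(s_b(\Psi_\si)\bigr).
\end{equation}
We call $(s_a(x_\si))$ the {\it evaluation matrix}. By Lemma \ref{local}, $x_\si$ spans the line $\bigotimes_iF_\si(z_i)\cdot\C v_{\la_i}$. Thus, up to rescaling of columns, this matrix is unchanged by M\"obius transformations. It is also defined when one of the points is $\infty$.

\section{Collision of two points}\label{sec coll}

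\subsection{Eigenlines}
Let $n\ge3$ and $m>0$. Fix distinct real $z_2,\dots,z_n$, put $z_1=z_2+\ep$, and let $\ep$ be a small complex number. We measure the coordinate $u$ from $z_2$. Set $\la=\la_1+\la_2$. We have
\[
V^\g=\bigoplus_\mu\ \Hom_\g(V_\mu,V_{\la_1}\otimes V_{\la_2})\otimes
(V_\mu\otimes V_{\la_3}\otimes\dots\otimes V_{\la_n})^\g .
\]
Let $m_\mu$ be the dimension of the summand indexed by $\mu$.

The operators $\ep^{d_j}S_j^0(\ep t)$ and $S^0_j(u)$ are holomorphic at $\ep=0$. The first family tends to the Bethe operators of the {\it inner problem}, with weights $\la_1,\la_2$ at $t=1,0$. On the summand $\mu$, the second family tends to the Bethe operators of the {\it outer problem}, with weights $\mu,\la_3,\dots,\la_n$ at $z_2,\dots,z_n$.

By Theorem \ref{Ryb}, the limiting operators have simple joint spectrum on $V^\g$. Hence the eigenlines of $\B$ and their projectors are holomorphic at $\ep=0$. They are labelled by triples $\si=(\mu,\si',\si'')$. Here $\si'$ is an oper of type $(\la_1,\la_2,\mu^*)$ at $(1,0,\infty)$, and $\si''$ is an oper of the outer problem.

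\subsection{Asymptotics of the cyclic vector}

\begin{lem}\label{as Psi}
For $\si=(\mu,\si',\si'')$, the vector $\ep^{-(\la-\mu,\rho)}\Psi_\si$ is holomorphic and nonzero at $\ep=0$.
\end{lem}
\begin{proof}
Put $l=(\la-\mu,\rho)$. Let $\iota:V_\mu\to V_{\la_1}\otimes V_{\la_2}$ be the embedding corresponding to $\si'$. We use the same letter for its tensor product with the identity on the other factors.

By \eqref{subst}, the operators $\ep^{d_j}S_j^{\eta p/\ep}(\ep t)$ on $V$ are holomorphic in $(\ep,\eta)$ near $(0,0)$. Take a linear combination of them that separates their joint eigenvalues at $(0,0)$. Let
\[
R(\ep,\eta)=\sum_k\eta^kR_k(\ep)
\]
be its spectral projector for the eigenvalues near the one given by $\si'$. The operator $R_k$ lowers degrees by $k$. The projector $R_0(\ep)$ commutes with $\g$, and its image is isomorphic to $V_\mu\otimes V_{\la_3}\otimes\dots\otimes V_{\la_n}$. The top degree of this module is $(\Lambda,\rho)-l$. Since $R^2=R$, the first nonzero vector among the $R_k(\ep)v_+$ lies in the image of $R_0(\ep)$. Therefore $R_k(\ep)v_+=0$ for $k<l$.

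The projector $R(0,\eta)$ acts in the first two factors only, and belongs to their Bethe algebra with $K=\eta p$. By Lemma \ref{FFR}, its image in $V_{\la_1}\otimes V_{\la_2}$ is generated by $R(0,\eta)(v_{\la_1}\otimes v_{\la_2})$. This image contains a vector with top component $\iota v_\mu$, and the Bethe algebra does not raise degrees. Hence $R_l(0)v_+=c\,\iota v_+''$, where $c\ne0$ and $v_+''$ is the highest vector of the outer problem. So
\[
R(\ep,\ep)v_+=\ep^l\bigl(c\,\iota v''_++O(\ep)\bigr).
\]

Apply $\Pi$, which is holomorphic in $\ep$ and commutes with $R(\ep,\ep)\in\B^p$, and take components of degree zero. Lemma \ref{cyclic} gives
\[
R_0(\ep)\Psi=\ep^l\bigl(c\,\iota\Psi''+O(\ep)\bigr),
\]
where $\Psi''$ is the vector \eqref{Psi} of the outer problem. Now project to the eigenline $\si$. The $\si''$-component of $\Psi''$ is nonzero, since $\Psi''$ is cyclic.
\end{proof}

\subsection{Asymptotics of the flags}

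\begin{lem}\label{as x}
For $\si=(\mu,\si',\si'')$, the solution $Y$ can be chosen so that
\[
x_\si=\ep^{(\la,\la+\rho)}\;\ep^{-\mu-\rho}\bigl(x'+O(\ep)\bigr)\otimes\bigl(x''+O(\ep)\bigr).
\]
Here $\ep^{-\mu-\rho}\in G$ acts on the first two factors, $x'\in V_{\la_1}\otimes V_{\la_2}$, and $x''\in V_{\la_3}\otimes\dots\otimes V_{\la_n}$. Up to nonzero scalars and the action of $G$, we have $x'\otimes v_\mu^*=x_{\si'}$ and $v_\mu\otimes x''=x_{\si''}$.
\end{lem}
\begin{proof}
Put $q=\ep/u$. The operator $u^{d_j}S^0_j(u)$ is a polynomial in $1/(1-q)$ and $u/(u+z_2-z_i)$, $i\ge3$. The eigenline $\si$ is holomorphic in $\ep=uq$. So the function \eqref{M} of the oper $\si$ is holomorphic in $(u,q)$ near $(0,0)$. Its value at $(0,0)$ lies in $p+\bb$ and is conjugate to $-\mu-\rho$. Lemma \ref{annulus} gives a solution
\[
Y(u)=u^{-\mu-\rho}\,\gm(u,\ep/u)\,u^\rho .
\]

At $\ep=0$ this is a solution for $\si''$, whose flag at $u=0$ is $B$ by Lemma \ref{limit}. In the inner coordinate, the function
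\[
\ep^{\mu+\rho}\,Y(\ep t)\,\ep^{-\rho}=t^{-\mu-\rho}\,\gm(\ep t,1/t)\,t^\rho
\]
solves the equation with coefficients $\ep^{d_j}a_j(\ep t)$. At $\ep=0$ it is a solution for $\si'$, whose flag at $t=\infty$ is $w_0B$. The line in $V_\mu^*$ determined by this flag is $\C v_\mu^*$.

Both solutions remain holomorphic in $\ep$ when continued to small circles around $z_3,\dots,z_n$ and around $t=1,0$, respectively. Substitute them in \eqref{y} and apply the Cauchy formula. For $i=1,2$, the $i$-th factor of $x_\si$ acquires the multiplier $\ep^{(\la_i,\la+\rho)}\ep^{-\mu-\rho}$. The remaining scalar factors have finite nonzero limits.
\end{proof}

\subsection{Factorization}
Let $E'_\mu$ be the evaluation matrix of $(\la_1,\la_2,\mu^*)$ at $(1,0,\infty)$. Let $E''_\mu$ be the evaluation matrix of the outer problem.

\begin{prop}\label{order}
The function $\ep^{-k_{12}}\Delta$ is holomorphic at $\ep=0$. Its value there is a nonzero multiple of $\prod_{m_\mu>0}\det(E'_\mu\otimes E''_\mu)$.
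\end{prop}
\begin{proof}
Take a basis of $I$ formed by elements $s=s''\circ(\varphi\otimes1)$. Here $\varphi$ runs over a basis of $\Hom_\g(V_{\la_1}\otimes V_{\la_2},V_\nu)$, and $s''$ over a basis of invariant functionals on $V_\nu\otimes V_{\la_3}\otimes\dots\otimes V_{\la_n}$. In $V_\nu$, the element $\ep^{-\mu-\rho}$ has its largest eigenvalue on $v_\nu$. So Lemma \ref{as x} gives
\[
s(x_\si)=\ep^{(\la,\la+\rho)-(\nu,\mu+\rho)}
\bigl(v_\nu^*(\varphi x')\,s''(v_\nu\otimes x'')+O(\ep)\bigr).
\]
Write
\[
-(\nu,\mu)=\tfrac12|\nu-\mu|^2-\tfrac12|\nu|^2-\tfrac12|\mu|^2 ,
\]
and take out of the rows and columns the powers of $\ep$ that depend only on $\nu$ or only on $\mu$. The blocks with $\nu\ne\mu$ then tend to zero. The block with $\nu=\mu$ tends to $E'_\mu\otimes E''_\mu$, up to rescaling of columns. The total exponent taken out is $\sum_\mu m_\mu\bigl((\la,\la+\rho)-(\mu,\mu+\rho)\bigr)$.

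By Lemma \ref{as Psi}, the second determinant in \eqref{split} has order exactly $\sum_\mu m_\mu(\la-\mu,\rho)$. The sum of the two exponents is $\sum_\mu m_\mu(c_\la-c_\mu)=k_{12}$.
\end{proof}

\begin{cor}\label{product}
For $n\ge3$, there is a constant $c(\bl)$ such that
\[
\Delta=c(\bl)\prod_{i<j}(z_i-z_j)^{k_{ij}} .
\]
\end{cor}
\begin{proof}
The Laurent coefficients of $\Delta$ in $z_1-z_2$ are holomorphic functions on the connected space of distinct $z_2,\dots,z_n$. Those of order less than $k_{12}$ vanish at all real points, and hence identically. The same holds for every pair $i,j$. So the quotient of $\Delta$ by the product is holomorphic outside a set of codimension two in $\C^n$, and extends to an entire function. By Lemma \ref{degree}, this function is homogeneous of degree zero.
\end{proof}

Call $\bl$ {\it nondegenerate} if $m=0$ or if $\ev$ is an isomorphism for all $\bz$. This property does not depend on the order of the weights. For $n\ge3$, by Corollary \ref{product}, it is enough that the evaluation matrix be invertible for one configuration of real points of $\PP^1$.

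Every pair is nondegenerate. Indeed, if $m>0$, the pair is $(\nu,\nu^*)$ and $m=1$. With the points at $0,\infty$, the oper has constant $M$. By Lemma \ref{limit}, its flags are $B$ and $w_0B$, and the invariant does not vanish at $v_\nu\otimes v_\nu^*$.

Proposition \ref{order} now gives the following statement.

\begin{cor}\label{fusion}
For $n\ge3$, the sequence $\bl$ is nondegenerate if and only if the sequences $(\la_1,\la_2,\mu^*)$ and $(\mu,\la_3,\dots,\la_n)$ are nondegenerate for every $\mu$ with $m_\mu>0$.\qed
\end{cor}

\section{Opers with three singular points}\label{sec three}

Call a weight $\om$ {\it basic} if it is a minuscule fundamental weight, or if $\g$ is of type $E_8$ and $\om=\theta$. This section proves the next proposition.

\begin{prop}\label{basic}
If $\om$ is basic, then every triple $(\la,\om,\mu^*)$ is nondegenerate.
\end{prop}

We place the weights at $0,1,\infty$ and assume that $m>0$. Then $\mu-\la$ is a weight of $V_\om$. Put $\xi=-\la-\rho$ and $\xi'=-\mu-\rho$. Let $\g=\bigoplus_k\g_k$ be the grading by $\ad\om$. In the minuscule case $\g_2=0$. In type $E_8$ we have $\g_2=\C e$ and $\g_{-2}=\C f$, where $e,\theta,f$ is an $\mathfrak{sl}_2$-triple.

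\subsection{Normal form}

\begin{lem}\label{normal}
Every oper of type $(\la,\om,\mu^*)$ can be written as $uZ'=ZM(u)$, where
\begin{equation}\label{nf}
M(u)=p+a+\tau e+\frac{u}{1-u}\,\om,\qquad a\in\h,\quad\tau\in\C ,
\end{equation}
and $\tau=0$ in the minuscule case. The elements $M(0)$ and $M(\infty)$ are conjugate to $\xi$ and $\xi'$, and $F(u)=Z(u)B$.
\end{lem}
\begin{proof}
The function \eqref{M} is holomorphic on $\PP^1\setminus\{1\}$. Put $t=u-1$. Near $t=0$ there is a solution $Y=t^{-\om-\rho}\gm(t)t^\rho$ with $\gm(t)\in N_-B$. A meromorphic $N$-valued gauge transformation makes it $B_-$-valued. Then $Y^{-1}Y'-p+\om/t$ is holomorphic and $\h$-valued.

Since $H^1(\PP^1,\mathcal O)=0$ and $N$ is unipotent, this transformation is the product of one regular on $\PP^1\setminus\{1\}$ and one holomorphic at $1$. Apply only the first factor. The new function $M$ has a single pole, which is simple. After a constant conjugation by $N$ it becomes $p+A+\om u/(1-u)$ with $A\in\bb$.

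By Lemma \ref{annulus}, there is now a solution $Z=t^{-\om}(1+t\gm_1+\dots)$. Substitution gives $p+A=\gm_1-[\om,\gm_1]$. So $A$ has no component in $\g_1$. The subgroup of $N$ centralizing $\om$ fixes $\g_2$ and the component of $p$ in $\g_{-1}$. By (K1) for $\g_0$, conjugation by this subgroup moves the $\g_0$-component of $A$ into $\h$.
\end{proof}

Suppose that $\tau\ne0$. Write $a=a_0+(b+\frac12)\theta$ with $(a_0,\theta)=0$, and put
\[
\phi(u)=\frac{1+u}{2(1-u)},\qquad\text{so that}\qquad u\phi'=\phi^2-\tfrac14 .
\]
Then $M=p+a_0+\tau e+(\phi+b)\theta$. The element $f$ commutes with $p$ and $a_0$, so for any scalar $\beta$,
\begin{equation}\label{conj}
\Ad\bigl(\exp(\beta f/\tau)\bigr)(p+a_0+\tau e+\beta\theta)=p+a_0+\tau e+\beta^2f/\tau .
\end{equation}
Therefore the substitution $Z=\tilde Z\exp((\phi+b)f/\tau)$ turns $M$ into
\[
p+a_0+\tau e+\bigl(\tfrac14+b^2+2b\phi\bigr)f/\tau .
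\]
If $b\ne0$, this has a simple pole at $1$ with nonzero nilpotent residue, which produces monodromy. Hence $\tau\ne0$ implies that
\begin{equation}\label{explicit}
(a,\theta)=1,\qquad Z=u^X\exp(\phi f/\tau),\qquad X=p+a_0+\tau e+\frac f{4\tau}\ .
\end{equation}
In particular, $M(0)$ and $M(\infty)$ are conjugate, and $\mu=\la$.

\subsection{The case $\mu\ne\la$}
Here $\tau=0$ and $|\mu-\la|=|\om|$. We have $a=w\xi$ and $a-\om=w'\xi'$ for some $w,w'\in W$. Thus $|w\xi-w'\xi'|=|\xi-\xi'|$. Since $\xi$ and $\xi'$ lie in the same open chamber, $w=w'$. It follows that $\om=w(\mu-\la)$.

The function $M$ takes values in $\bb_-$, so we take $Z$ with values in $B_-$. Lemmas \ref{annulus} and \ref{limit} show that
\[
F(0)\in N_-wB,\qquad F(\infty)\in N_-ww_0B .
\]
Near $1$, the solution is $t^{-\om}\gm(t)$ up to a left factor from $B_-$, with $\gm$ holomorphic and $B_-$-valued. The function $t^{-\om}\gm(t)t^\om$ has a limit in $B_-$, so $F(1)\in N_-B$.

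We have $N_-=(N_-\cap wNw^{-1})(N_-\cap wN_-w^{-1})$. So after a translation by $N_-$ we may assume that $F(0)=wB$ and $F(\infty)=ww_0B$. Then $x_\si$ is proportional to
\[
wv_\la\otimes(v_\om+\text{terms of lower weight})\otimes wv_\mu^* .
\]
Let $s\in I$ be nonzero. The functional $y\mapsto s(wv_\la\otimes y\otimes wv^*_\mu)$ on $V_\om$ is nonzero, because $v_\la\otimes v_\mu^*$ generates $V_\la\otimes V_\mu^*$. It is supported on the weight $w(\mu-\la)=\om$. Hence $s(x_\si)\ne0$, and the triple is nondegenerate.

\subsection{The case $\mu=\la$}
Now $\g$ is of type $E_8$ and $\om=\theta$. Let $J=\{j\mid(\la,\al_j)=0\}$. The multiplicity of $\g$ in $\End(V_\la)$ is $m=8-|J|$, see \cite{PRV}.

\begin{lem}\label{tau}
For every oper of type $(\la,\theta,\la^*)$, we have $\tau\ne0$.
\end{lem}
\begin{proof}
Suppose that $\tau=0$. Then $a$ and $a-\theta$ lie in $W\xi$, so $(a,\theta)=1$. Write $a=w\xi$. The root $-w^{-1}\theta$ has scalar product $1$ with $\la+\rho$, so it is a simple root $\al_j$.

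By (K2), $p+a=\Ad(g)a$ with $g\in N_-$. Lemma \ref{annulus} gives a solution $u^{p+a}(1+u\gm_1+\dots)$ at $0$. Substitution in \eqref{nf} yields $\theta=\gm_1+[p+a,\gm_1]$. Since $[a,f]=-f$, this implies
\[
(e,\Ad(g)^{-1}\theta)=0 .
\]
Write $g=\exp(y_1+y_2)g_0$, where $y_k\in\g_{-k}$ and $g_0\in N_-$ fixes $\theta$ and $e$. Then $(e,\Ad(g)^{\pm1}\theta)=\pm2(e,y_2)$. So $(e,\Ad(g)\theta)=0$ as well.

Choose an invariant polynomial $P$ with $\nabla P(a)=\theta$, that is, $\nabla P(\xi)=-\al_j$. The elements $p+a$ and $p+\xi$ are $N$-conjugate, and $N$ fixes $e$. Hence
\begin{equation}\label{zero}
0=(e,\Ad(g)\theta)=(e,\nabla P(p+a))=(e,\nabla P(p+\xi)).
\end{equation}
Write $\nabla P(p+\xi)=\sum_{k\ge0}h_k$, with $h_k$ of degree $-k$. This element commutes with $p+\xi$, so
\[
h_0=-\al_j,\qquad h_k=-(\ad\xi)^{-1}[p,h_{k-1}] .
\]

We use Lusztig's basis of the adjoint representation, see \cite{G}. It consists of root vectors and multiples of $\al_1,\dots,\al_r\in\h$, and every $\ad f_i$ has nonnegative entries in it. The operator $\ad\xi$ has positive eigenvalues on the negative root vectors. So all contributions to the coefficient of $f$ in $\sum_kh_k$ have the same sign. At least one is nonzero, since $f$ can be reached from $\al_j$ by the operators $\ad f_i$. This contradicts \eqref{zero}.
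\end{proof}

Let $W'$ be the stabilizer of $\theta$, a Weyl group of type $E_7$. Let $\mathcal Z_\xi\subset\h/W'$ be the subscheme defined by
\[
(a,\theta)=1,\qquad P_k(a)=P_k(\xi),\quad k=1,\dots,7 .
\]
For $j\in J$, choose $w_j\in W$ with $w_j\al_j=-\theta$. The elements $w_j\xi$ give distinct points of $\mathcal Z_\xi$. For an invariant polynomial $P$, the derivative in the direction $\theta$ satisfies
\begin{equation}\label{extra}
\partial_\theta P(w_j\xi)=-(\nabla P(\xi),\al_j).
\end{equation}

\begin{lem}\label{eight}
The functions $\partial_\theta P_1,\dots,\partial_\theta P_8$ form a basis of $\C[\mathcal Z_\xi]$.
\end{lem}
\begin{proof}
The degrees $d_k$ are $2,8,12,14,18,20,24,30$. The algebra $\C[\h]^{W'}$ is freely generated in degrees $1,2,6,8,10,12,14,18$. Regard $\theta$ as a linear function on $\h$. By (K3), a nonzero common zero of $P_1,\dots,P_7$ in $\h$ is regular. So $\theta,P_1,\dots,P_7$ vanish together only at $0$. Hence $\C[\h]^{W'}$ is free over $\C[\theta,P_1,\dots,P_7]$, and the degrees of a homogeneous basis are given by
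\[
\frac{(1-q^{20})(1-q^{24})}{(1-q^6)(1-q^{10})}=\sum_{k=1}^8q^{d_k-2}.
\]
The polynomials $\theta^{-1}\partial_\theta P_k$ lie in $\C[\h]^{W'}$ and have exactly these degrees. Their determinant with respect to the basis is therefore a constant. To see that it is nonzero, take $\xi=-\rho$, so that $|J|=8$. By \eqref{extra} and (K2), the matrix $(\partial_\theta P_k(w_j\xi))$ is invertible.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{basic}]
Conjugation by $u^\rho$ shows that $P_k(p+a+\tau e)$ is homogeneous of degree $d_k$ in $(a,\tau)$, if $\tau$ is given degree $30$. Thus
\begin{equation}\label{linear}
P_k(p+a+\tau e)=P_k(a)+\tau P_k(p+e).
\end{equation}
Choose a form \eqref{nf} for each of the $m$ opers. By Lemma \ref{tau}, \eqref{explicit}, \eqref{linear} and (K3), the element $a$ defines a point of $\mathcal Z_\xi$ with $P_8(a)\ne P_8(\xi)$. This point determines $\tau$. By (K1) for $\g_0$, it then determines the oper. Together with the points $w_j\xi$, $j\in J$, we get eight distinct points of $\mathcal Z_\xi$. By Lemma \ref{eight}, these are all its points, and the scheme is reduced.

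For $s\in I$, define $h_s\in\h$ by $s(v_\la\otimes y\otimes v_\la^*)=(h_s,y)$, $y\in\g$. The map $s\mapsto h_s$ is injective. For $j\in J$, the subalgebra $\mathfrak{sl}_2$ of the root $\al_j$ annihilates $v_\la$ and $v_\la^*$, so $(h_s,\al_j)=0$. Let $P$ be the linear combination of the $P_k$ with $\nabla P(\xi)=h_s$. By \eqref{extra}, $\partial_\theta P$ vanishes at the points $w_j\xi$.

Consider an oper with solution \eqref{explicit}, and write $X=\Ad(g)\xi$. By Lemma \ref{limit}, $F(0)=gB$ and $F(\infty)=gw_0B$. As $u\to1$, the line spanned by $\Ad(Z)e$ tends to $\C f$. So $s(x_\si)$ is a nonzero multiple of
\[
(h_s,\Ad(g)^{-1}f)=(\nabla P(X),f).
\]
By \eqref{conj} and \eqref{linear},
\[
P(p+a_0+\tau e+\beta^2f/\tau)=P(a_0+\beta\theta)+\tau P(p+e).
\]
Differentiating at $\beta=1/2$, we get $(\nabla P(X),f)=\tau\,\partial_\theta P(a)$.

Suppose that $s(x_\si)=0$ for all opers $\si$. Then $\partial_\theta P$ vanishes on all of $\mathcal Z_\xi$. By Lemma \ref{eight}, $P=0$, and so $s=0$. The evaluation matrix is invertible.
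\end{proof}

\section{Isomorphisms}\label{sec iso}

\subsection{Isomorphism $\ev:I\to\B$}

\begin{thm}\label{main}
Let $\g$ be a simply laced simple Lie algebra and $n\ge2$. For all dominant integral weights $\la_1,\dots,\la_n$ and all distinct complex numbers $z_1,\dots,z_n$, the map
\[
\ev:\ \bigl((V_{\la_1}\otimes\dots\otimes V_{\la_n})^*\bigr)^\g\ \to\ \B
\]
is an isomorphism of the space of invariants onto the algebra of functions on the scheme of opers of type $\bl$ at $\bz$. For $n\ge3$ and $m>0$,
\[
\Delta(\bz)=c(\bl)\prod_{i<j}(z_i-z_j)^{k_{ij}},\qquad c(\bl)\ne0,
\]
with the exponents \eqref{k}.
\end{thm}
\begin{proof}
By Corollary \ref{product}, we need to show that every $\bl$ with $m>0$ is nondegenerate.

First consider a sequence $(\nu,\om_1,\dots,\om_k)$ in which all $\om_i$ are basic. For $k=1$ it is a pair, and so nondegenerate. For $k>1$ it is nondegenerate by induction, using Corollary \ref{fusion} and Proposition \ref{basic}. In particular, all sequences of basic weights are nondegenerate.

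The sum of the modules with basic highest weights is a faithful self-dual representation of $G$. So each $V_{\la_i}$ is contained in a tensor product of such modules. Replace each $\la_i$ by the corresponding list of basic weights. The resulting sequence is nondegenerate. We can return from it to $\bl$ by steps, each of which replaces two weights by the highest weight of a component of their tensor product. Since $m>0$, all the intermediate sequences have nonzero invariants. By Corollary \ref{fusion}, each step preserves nondegeneracy.
\end{proof}

\subsection{Bases of decomposable tensors}

\begin{cor}\label{basis}
Let $\bz$ be real or, more generally, let the scheme of opers be reduced. For each oper $\si$, let $x_\si$ span the line $\bigotimes_iF_\si(z_i)\cdot\C v_{\la_i}$. Then the vectors $\Pi_0x_\si$ form a basis of $V^\g$. Equivalently, there is a unique invariant section with arbitrarily prescribed values at the points $(F_\si(z_1),\dots,F_\si(z_n))$.\qed
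\end{cor}

Adding the weight $\mu^*$ at one more point, we obtain the same statements for every multiplicity space $\Hom_\g(V_\mu,V)$.

\subsection{Lie algebras which are not simply laced}
Every such simple Lie algebra is the fixed subalgebra $\bar\g\subset\g$ of a diagram automorphism of a simply laced $\g$. Its dominant coweights are the invariant dominant weights of $\g$. For such a weight $\la$, let $\bar V_\la\subset V_\la$ be the irreducible $\bar\g$-submodule generated by $v_\la$.

\begin{cor}\label{fold}
For real $\bz$, the tensors $x_\si$ of the $\bar\g$-opers of type $\bl$ have linearly independent projections to $(\bar V_{\la_1}\otimes\dots\otimes\bar V_{\la_n})^{\bar\g}$.
\end{cor}
\begin{proof}
The two Lie algebras have a common principal $\mathfrak{sl}_2$-triple. So the canonical form of a $\bar\g$-oper is also its canonical form as a $\g$-oper, and distinct opers remain distinct. The solutions can be taken in the subgroup with Lie algebra $\bar\g$, and then $x_\si\in\bigotimes_i\bar V_{\la_i}$. By Corollary \ref{basis}, the restrictions of $\g$-invariant functionals take arbitrary values on these tensors.
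\end{proof}

\begin{rem}
These projections need not span. Take $\mathfrak{sp}_4\subset\mathfrak{sl}_4$, $n=6$ and $V_{\la_i}=\bigwedge^2\C^4$. Then $\bar V_{\la_i}$ is five-dimensional, and the space of invariants has dimension $15$. By \cite{R1}, the number of opers is the dimension of the space of $\mathfrak{sp}_4$-invariants in $(\C^4)^{\otimes6}$, which is $14$.
\end{rem}

\begin{thebibliography}{HKRW}

\bibitem[B]{B} P.~Belkale, {\it Invariant theory of $GL(n)$ and intersection theory of Grassmannians}, Int. Math. Res. Not. (2004), no.~69, 3709--3721.

\bibitem[DSW]{DSW} H.~Derksen, A.~Schofield, J.~Weyman, {\it On the number of subrepresentations of a general quiver representation}, arXiv:math/0507393.

\bibitem[FFRe]{FFRe} B.~Feigin, E.~Frenkel, N.~Reshetikhin, {\it Gaudin model, Bethe ansatz and critical level}, Comm. Math. Phys. {\bf 166} (1994), 27--62.

\bibitem[FFR]{FFR} B.~Feigin, E.~Frenkel, L.~Rybnikov, {\it Opers with irregular singularity and spectra of the shift of argument subalgebra}, Duke Math. J. {\bf 155} (2010), arXiv:0712.1183.

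\bibitem[FFT]{FFT} B.~Feigin, E.~Frenkel, V.~Toledano Laredo, {\it Gaudin models with irregular singularities}, Adv. Math. {\bf 223} (2010), arXiv:math/0612798.

\bibitem[G]{G} M.~Geck, {\it On the construction of semisimple Lie algebras and Chevalley groups}, Proc. Amer. Math. Soc. {\bf 145} (2017), arXiv:1602.04583.

\bibitem[HKRW]{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, A.~Weekes, {\it Crystals and monodromy of Bethe vectors}, Duke Math. J. {\bf 169} (2020), arXiv:1708.05105.

\bibitem[K1]{K1} B.~Kostant, {\it The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. {\bf 81} (1959), 973--1032.

\bibitem[K2]{K2} B.~Kostant, {\it On Whittaker vectors and representation theory}, Invent. Math. {\bf 48} (1978), 101--184.

\bibitem[MTV1]{MTV1} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. {\bf 22} (2009), 909--940.

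\bibitem[MTV2]{MTV2} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it The $\mathfrak{gl}_2$ Bethe algebra associated with a nilpotent element}, arXiv preprint, October 2008.

\bibitem[PRV]{PRV} K.~R.~Parthasarathy, R.~Ranga Rao, V.~S.~Varadarajan, {\it Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. {\bf 85} (1967), 383--429.

\bibitem[R1]{R1} L.~Rybnikov, {\it A proof of the Gaudin Bethe Ansatz conjecture}, Int. Math. Res. Not. (2020), arXiv:1608.04625.

\bibitem[R2]{R2} L.~Rybnikov, {\it Cactus group and monodromy of Bethe vectors}, Int. Math. Res. Not. (2018), arXiv:1409.0131.

\bibitem[V]{V} A.~Varchenko, {\it The Euler beta-function, the Vandermonde determinant, the Legendre equation, and critical values of linear functions on a configuration of hyperplanes, I}, Math. USSR Izv. {\bf 35} (1990), 543--571.

\end{thebibliography}

\end{document}
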